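\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\One}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HC}{\mathrm{HC}}
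\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}

\title{Invertibility of braided tensor categories over the M\"uger centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a braided tensor category is Morita invertible relative to a symmetric base. For a braided Grothendieck category generated by compact dualizable objects, over any commutative ring, this happens exactly when the base is the M\"uger centre and the Hopf pairing on the canonical coend is perfect modulo its radical. For locally finite tensor categories the second condition says that the category is finitely generated over its M\"uger centre. This extends theorems of Kinnear and D\'ecoppet and supplies their converse, with no need for a fibre functor, projective objects or a Tannakian centre. As an application, we find all parameters at which Lusztig's quantum group over an integral domain is invertible over its M\"uger centre. Over a field of any characteristic, every root of unity is allowed.
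\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The anomaly of the Witten--Reshetikhin--Turaev invariants is described by Crane--Yetter theory, an invertible field theory in four dimensions. Under the cobordism hypothesis, its invertibility is a property of a single braided tensor category $\cC$, viewed as an object of the Morita 4-category $\Alg_2(\Pr)$. Building on work of Shimizu \cite{Shi19}, Brochier, Jordan, Safronov and Snyder proved that a finite braided tensor category has this property exactly when its M\"uger centre $Z_2(\cC)$ is trivial \cite{BJSS21}.

A category with a large M\"uger centre may still be invertible \emph{over} a symmetric tensor category $\cA$, that is, in $\Alg_2(\Mod_\cA(\Pr))$. Motivated by a conjecture of Jordan and Safronov on Crane--Yetter theory for manifolds with flat connections, Kinnear proved a theorem of this kind for $\cA=Z_2(\cC)$ \cite{Kin24}. He works over an algebraically closed field of characteristic $0$ and makes three assumptions: $\cC$ is cp-rigid with a good fibre functor, $\cA$ is Tannakian, and $\cC\bt_\cA\mathrm{Vect}$ is finite and compact-rigid. He deduces that the category $\Rep_q(G)$ attached to a semisimple group and a root of unity is invertible over its M\"uger centre whenever that centre is Tannakian.

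D\'ecoppet allowed arbitrary M\"uger centres and arbitrary characteristic for \emph{finite} categories, and suggested that the restriction on the root of unity should be removable \cite{Dec25}. Scheimbauer and Van Dyke treat equivariantizations by algebraic groups of characteristic $0$ in the derived setting \cite{SV26}. Some hypothesis is necessary, since $\Rep_q(G)$ at generic $q$ has trivial M\"uger centre and is not invertible \cite{BJSS21}.

\begin{question}
Which braided tensor categories are invertible over their M\"uger centre?
\end{question}

We answer this question for all Grothendieck abelian categories generated by compact dualizable objects, which we call \emph{rigidly generated}. They include all cp-rigid braided categories, the ind-completions of all braided tensor categories in the sense of \cite{EGNO15}, and the integral forms of $\Rep_q(G)$.

\subsection{Main results}

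The canonical coend $\cF=\int^X X^\vee\ot X$ of $\cC$ carries a pairing $\omega$ given by the double braiding. Let $H$ be the quotient of $\cF$ by the radical of $\omega$, and let $\bar\omega:H\ot H\to\One$ be the induced pairing. We call $\bar\omega$ \emph{perfect} if it exhibits $H$ as its own dual.

\begin{thm}[\ref{t-main}]\label{t-intro-main}
Let $\cC$ be a rigidly generated braided tensor category over a commutative ring, and let $\cA\to Z_2(\cC)$ be a symmetric tensor functor. Then $\cC$ is invertible in $\Alg_2(\Mod_\cA(\Pr))$ if and only if
\begin{enumerate}
\item $\cA\to Z_2(\cC)$ is an equivalence, and
\item $\bar\omega$ is perfect.
\end{enumerate}
\end{thm}

Nothing is assumed about the M\"uger centre, not even that it has enough dualizable objects, and condition (2) can be checked without computing it. For ind-completions of rigid abelian categories with objects of finite length, which we call \emph{locally finite}, the condition is one of finiteness alone.

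\begin{thm}[\ref{t-lf}]\label{t-intro-lf}
A locally finite braided tensor category $\cC$ is invertible over $Z_2(\cC)$ if and only if $H$ has finite length. This holds if and only if there is a compact object $Y$ such that every compact object is a subquotient of $a\ot Y$ for some $a\in Z_2(\cC)$.
\end{thm}

The invertibility theorems of \cite{BJSS21,Kin24,Dec25} quoted above are special cases (Remark \ref{r-earlier}). The object $H$ is due to Lyubashenko, and its finiteness is his first modularity axiom (M1) \cite{Lyu95a,Lyu95b}. Thus (M1) is equivalent to relative invertibility.

\subsection{Quantum groups}

Let $G$ be a split reductive group, $k$ an integral domain and $q\in k^\times$. A braiding on $\Rep_q(G)$ is fixed by a symmetric bicharacter $\chi$ of the character lattice, typically $\chi(\lambda,\mu)=q^{(\lambda,\mu)}$. Let $C_\chi\subset k^\times$ be the group generated by all $\chi(\lambda,\mu)^2$ and by $\chi(\beta,\beta)$ for the roots $\beta$.

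\begin{thm}[\ref{t-qg}]
The category $\Rep_q(G)$ is invertible over its M\"uger centre if and only if $C_\chi$ is finite and its order is a unit in $k$.
\end{thm}

In particular:
\begin{itemize}
\item Over any field, and for any nontrivial semisimple $G$, invertibility holds exactly when $q$ is a root of unity.
\item If $\chi$ takes values in $N$th roots of unity, invertibility already holds over $\mathbb Z[\zeta_N,1/N]$.
\end{itemize}
Granting the cobordism hypothesis, each of these categories defines an invertible framed 4-dimensional field theory over its M\"uger centre. By Theorem \ref{t-intro-main} no other base is possible, so when the centre is not Tannakian it cannot be replaced by the representation category of a gauge group. We do not address the conjectures of \cite{Kin24} on orientations and skein modules.

\subsection{The method}

The use of monads to translate (co)factorizability into a statement about a Hopf pairing comes from \cite{BJSS21}, and its relative form from \cite{Kin24,Dec25}. The last two papers build a relative coend from $\cC\bt_\cA\cC$ and then prove that its pairing is nondegenerate by working in a finite tensor category. We go in the other direction. We start from $H$ and show that the regular $H$-module supplies the coevaluation of a self-duality of $\cC$ over $\cA$. The evaluation is given by the largest transparent quotient of a tensor product. This identifies $\cC\bt_\cA\cC$ with the category of $H$-modules. The argument uses neither Shimizu's theorem, nor Frobenius--Perron dimensions, nor quantum Frobenius.

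\subsection{Layout of the paper}

Section \ref{s-prelim} recalls the invertibility criterion of \cite{BJSS21} and the canonical coend. Section \ref{s-inv} proves Theorems \ref{t-intro-main} and \ref{t-intro-lf}. Section \ref{s-qg} treats quantum groups.

\section{Preliminaries}\label{s-prelim}

All categories and functors are linear over a commutative ring $k$. We write $\Pr$ for the 2-category of locally presentable categories and cocontinuous functors, with the Deligne--Kelly product $\bt$. A \emph{tensor category} is an algebra in $\Pr$. We suppress associators, denote braidings by $\sigma$, and put $\sigma^2_{M,N}=\sigma_{N,M}\sigma_{M,N}$. The M\"uger centre consists of the \emph{transparent} objects, those $a$ with $\sigma^2_{a,-}=1$. Evaluations are written $\ev_X:X^\vee\ot X\to\One$, and $P^R$ is the right adjoint of a functor $P$.

\subsection{Rigidly generated categories}

\begin{defn}
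A braided tensor category is \emph{rigidly generated} if it is Grothendieck abelian and has a generating set of compact dualizable objects. It is \emph{locally finite} if it is the ind-completion of an essentially small rigid abelian braided category whose objects have finite length.
\end{defn}

From now on $\cC$ is rigidly generated. Its dualizable objects form an essentially small subcategory $\cC^d$. By the Gabriel--Popescu theorem, the full subcategory on a generating set of a Grothendieck category is dense. In particular, a natural transformation between cocontinuous functors may be specified on such a subcategory.

We will use the following standard consequence of the monadicity theorem.

\begin{lemma}\label{l-monadic}
Let $\cX$ be a tensor category and $P:\cX\to\cN$ an essentially surjective functor of $\cX$-modules in $\Pr$. If $P^R$ is cocontinuous and its lax module structure is strong, then $\cN$ is dualizable over $\cX$. The second hypothesis follows from the first if $\cX$ is generated under colimits by objects with left and right duals.
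\end{lemma}

\begin{proof}
The functor $P^R$ is conservative, so $\cN$ is the category of modules over the algebra $P^RP(\One)\in\cX$. Such categories are dualizable over $\cX$ \cite[Prop.~5.8]{BJS21}. For the last claim, the map $x\ot P^R(n)\to P^R(x\rhd n)$ is invertible for dualizable $x$, and both sides are cocontinuous in $x$.
\end{proof}

\subsection{Relative Morita theory}\label{ss-morita}

Objects of the Drinfeld centre $Z_1(\cC)$ are objects $Z$ with half-braidings $c^Z_x:x\ot Z\to Z\ot x$. Let $U:Z_1(\cC)\to\cC$ be the forgetful functor. Each $M\in\cC$ has two lifts,
\[
M_+=(M,\sigma_{-,M}),\qquad M_-=(M,\sigma_{M,-}^{-1}).
\]
The \emph{monodromy} of $Z$ is the automorphism $\mu^Z_x=\sigma_{Z,x}c^Z_x$ of $x\ot Z$. The hexagon axioms give
\begin{equation}\label{e-mu}
\mu^{M_+}_x=\sigma^2_{x,M},\qquad \mu_x^{Z\ot N_-}=\mu^Z_x\ot 1_N,\qquad
\mu^Z_{y\ot x}=(1\ot\sigma_{Z,x})(\mu^Z_y\ot1)(1\ot c^Z_x).
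\end{equation}

A \emph{base} for $\cC$ is a symmetric tensor category $\cA$ with a symmetric tensor functor $\cA\to Z_2(\cC)$. It makes $\cC$ an $E_2$-algebra in $\Mod_\cA(\Pr)$. Put
\[
\cC^e_\cA=\cC\bt_\cA\cC^{\ot\op},\qquad \cD=\cC\bt_\cA\cC^{\sigma\op},\qquad
\HC_\cA=\cC\bt_\cD\cC^{\ot\op},\qquad \cE=\End_\cA(\cC).
\]
Here $\cD$ acts on both factors of $\HC_\cA$ through the tensor product functor $T:\cD\to\cC$. For the base $\Mod_k$ we write $\HC$.

The category $\End_{\cC^e_\cA}(\cC)$ is the full subcategory $Z_\cA(\cC)\subset Z_1(\cC)$ of objects $Z$ with $\mu^Z_a=1$ for all $a$ in the image of $\cA$; see \cite[\S2.1]{Kin24}. The factorizability and cofactorizability functors are the tensor functors
\begin{align*}
\Phi&:\cD\to Z_\cA(\cC), & M\bt N&\mapsto M_+\ot N_-,\\
\Psi&:\HC_\cA\to\cE, & M\bt N&\mapsto M\ot-\ot N.
\end{align*}
We have $U\Phi=T$. The functor $\Psi$ sends the balancing $M\bt(TD\ot N)\to(M\ot TD)\bt N$ to $1\ot c^{\Phi D}\ot1$.

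\begin{thm}[{\cite[Thms.~1.2, 1.4]{BJSS21}}]\label{t-bjss}
The object $\cC$ is invertible in $\Alg_2(\Mod_\cA(\Pr))$ if and only if it is dualizable as a module over each of $\cA$, $\cC^e_\cA$ and $\HC_\cA$, and the following functors are equivalences:
\begin{enumerate}
\item (nondegeneracy) $\cA\to\End_{\HC_\cA}(\cC)$;
\item (factorizability) $\Phi$;
\item (cofactorizability) $\Psi$.
\end{enumerate}
\end{thm}

This is all we use about the Morita category. The same criterion holds in the factorization algebra model \cite{SSS26}.

\subsection{The canonical coend}

The material of this subsection goes back to Lyubashenko and Majid \cite{Lyu95a,Maj92}. Let $\cF=\int^{X\in\cC^d}X^\vee\ot X$, with structure maps $i_X$, and define $\epsilon:\cF\to\One$ by $\epsilon i_X=\ev_X$. There is a bijection
\begin{equation}\label{e-nat}
\Nat(-\ot N,-\ot N')\cong\Hom(\cF\ot N,N'),
\end{equation}
sending $\alpha$ to the morphism with components $(\ev_X\ot1)(1\ot\alpha_X)$. Let $\rho_Z:\cF\ot Z\to Z$ correspond to $\mu^Z$.

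A natural, unital and multiplicative family $X\ot Z\to Z\ot X$ indexed by $\cC^d$ is automatically invertible, and it extends uniquely to a half-braiding. This has two standard consequences. First, an object of $Z_1(\cC)$ is dualizable whenever its underlying object is. Second, $U$ is monadic \cite{DS07}, and \eqref{e-mu} and \eqref{e-nat} identify its monad with $\cF\ot-$, compatibly with the right action of $\cC$. So $\cF$ is an algebra, and $Z\mapsto(Z,\rho_Z)$ identifies $Z_1(\cC)$ with the category of left $\cF$-modules in $\cC$. We have
\begin{equation}\label{e-rho}
\rho_{N_-}=\epsilon\ot1_N,\qquad \rho_{Z\ot N_-}=\rho_Z\ot1_N.
\end{equation}

For $M\in\cC$ we abbreviate $\rho_{M_+}$ to $\rho_M$. This action is natural in $M$, and it equals $\epsilon\ot 1$ exactly when $M$ is transparent. Define $\rho'_M:M\ot\cF\to M$ and the \emph{Hopf pairing} $\omega:\cF\ot\cF\to\One$ by
\[
\rho'_M(1\ot i_Y)=(1\ot\ev_Y)(\sigma^2_{M,Y^\vee}\ot1),\qquad
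\omega(i_X\ot i_Y)=(\ev_X\ot\ev_Y)(1\ot\sigma^2_{X,Y^\vee}\ot1).
\]
Then
\begin{equation}\label{e-omega}
\omega(1\ot i_Y)=\ev_Y(\rho_{Y^\vee}\ot1),\qquad \omega(i_X\ot1)=\ev_X(1\ot\rho'_X).
\end{equation}
The coend lifts to the object $\widetilde\cF=\int^Y Y^\vee_+\ot Y_-$ of $Z_1(\cC)$. Its half-braiding is the field goal transform. Naturality of the braiding with respect to $\ev_Y$ gives
\begin{equation}\label{e-goal}
\rho'_M=(\epsilon\ot1)\,c^{\widetilde\cF}_M,\qquad \rho_M=(1\ot\epsilon)\,(c^{\widetilde\cF}_M)^{-1}.
\end{equation}

\begin{lemma}\label{l-balanced}
If $a$ is transparent, every $f:M\ot N\to a$ satisfies $f(\rho'_M\ot1)=f(1\ot\rho_N)$.
\end{lemma}

\begin{proof}
Naturality of $\rho$ gives $f\rho_{M\ot N}=\epsilon\ot f$. Precompose with $c^{\widetilde\cF}_M\ot1_N$, and use \eqref{e-goal} and the multiplicativity of $c^{\widetilde\cF}$.
\end{proof}

Taking $f=\ev_X$ shows that $\rho'_{X^\vee}$ is the transpose of $\rho_X$. Hence $\rho'$ is a right action, first on dualizable objects and then on all objects. It also follows, using \eqref{e-omega}, that the following conditions on a morphism $w:W\to\cF$ are equivalent:
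\begin{equation}\label{e-rad}
\omega(w\ot1)=0;\qquad \rho_M(w\ot1)=0\ \ \forall M;\qquad \rho'_M(1\ot w)=0\ \ \forall M;\qquad \omega(1\ot w)=0.
\end{equation}
They hold exactly when $w$ factors through a certain subobject $J\subset\cF$, the \emph{radical}. It is the annihilator of a family of modules, hence a two-sided ideal.

\begin{defn}
The \emph{reduced coend} is the algebra $H=\cF/J$. The induced pairing $\bar\omega:H\ot H\to\One$ is \emph{perfect} if it is the evaluation of a duality. Equivalently, the map
\begin{equation}\label{e-perfect}
\Hom(W,H\ot N)\to\Hom(H\ot W,N),\qquad f\mapsto(\bar\omega\ot1)(1\ot f)
\end{equation}
is bijective for all $W,N\in\cC$.
\end{defn}

The maps $\epsilon$, $\rho_M$ and $\rho'_M$ descend to $H$, and we keep their names.

\section{Invertibility and the reduced coend}\label{s-inv}

\begin{thm}\label{t-main}
Let $\cC$ be a rigidly generated braided tensor category with base $\cA$. Then $\cC$ is invertible in $\Alg_2(\Mod_\cA(\Pr))$ if and only if $\cA\to Z_2(\cC)$ is an equivalence and $\bar\omega$ is perfect.
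\end{thm}

\begin{proof}
We use Theorem \ref{t-bjss}. By Proposition \ref{p-nondeg}, nondegeneracy says that $\cA\to Z_2(\cC)$ is an equivalence, so we may take $\cA=Z_2(\cC)$. If $\bar\omega$ is perfect, the other conditions are Propositions \ref{p-dual}, \ref{p-fact} and \ref{p-cofact}. The converse is Proposition \ref{p-converse}.
\end{proof}

In the rest of this section $\cA=Z_2(\cC)$, except where another base is specified.

\subsection{Modules over the reduced coend}

Let $\cM\subset Z_1(\cC)$ be the category of left $H$-modules in $\cC$. It is a Grothendieck category, closed in $Z_1(\cC)$ under subobjects and colimits. By \eqref{e-rho} it contains every $M_+\ot N_-$, and hence the image of $\Phi$. We call $X_+\ot Y_-$ a \emph{standard module} if $X$ and $Y$ are compact and dualizable.

The functor $U:\cM\to\cC$ has a left adjoint $L(N)=L(\One)\ot N_-$, where $L(\One)$ is the regular module. It also has a right adjoint $R$. The object $UR(N)$ is the internal hom $[H,N]$, which represents $\Hom(H\ot-,N)$. Let
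\[
\varpi_N:\widetilde\cF\ot N_-\to R(N)
\]
be adjoint to $\epsilon\ot1$. By \eqref{e-omega}, its underlying morphism corresponds to $\omega\ot1:H\ot\cF\ot N\to N$. It therefore factors through the morphism $\bar\varpi_N:H\ot N\to[H,N]$ representing \eqref{e-perfect}.

\begin{prop}\label{p-gen}
The pairing $\bar\omega$ is perfect if and only if the standard modules generate $\cM$. In that case $\cM$ is closed under tensor products and duals in $Z_1(\cC)$. Moreover, for dualizable $Z\in\cM$, the map $Z\to Z\ot H$ given by the unit of $H$ induces an isomorphism $L(UZ)\cong Z\ot L(\One)$.
\end{prop}

\begin{proof}
Suppose the standard modules generate. Let $V$ be dualizable. A module map $V^\vee_+\ot Y_-\to R(N)$ corresponds to a morphism $V^\vee\ot Y\to N$, which has the form $(\ev_V\ot1)(1\ot g)$ with $g:Y\to V\ot N$. So the module map equals $\varpi_N(i_V\ot1)(1\ot g)$. Hence $\varpi_N$ and $\bar\varpi_N$ are epimorphisms for all $N$. It follows that the left exact functor $[H,-]$ preserves epimorphisms, and so is exact.

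By \eqref{e-rad}, $\bar\varpi_\One$ is a monomorphism, hence an isomorphism. Thus $\bar\varpi_N$ is invertible for dualizable $N$. The map $\bigoplus_i[H,N_i]\to[H,\bigoplus_iN_i]$ is always a monomorphism, being a filtered colimit of monomorphisms. So $\bar\varpi_N$ is also invertible for direct sums of dualizable objects. Every object is the cokernel of a map between such sums, and both functors are right exact. Therefore every $\bar\varpi_N$ is invertible.

Conversely, suppose $\bar\omega$ is perfect. Let $\cG\subset\cM$ be the class of quotients of direct sums of standard modules. It is closed under tensor products, since $Z_1(\cC)$ is braided. It contains $\widetilde\cF\ot N_-$, and therefore its quotient $R(N)$. For $Z\in\cM$ the unit $Z\to RU(Z)$ is a split monomorphism in $\cC$. Hence for $Z,Z'\in\cM$ the product $Z\ot Z'$ embeds in $RU(Z)\ot RU(Z')\in\cG$, and so lies in $\cM$.

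Let $Z\in\cM$ be dualizable. Then so is $W=RU(Z)$, whose underlying object is $H\ot UZ$. Dualizing a jointly epimorphic family of maps from standard modules to $W$ gives a jointly monomorphic family of maps from $W^\vee$ to objects of $\cM$. So $J$ annihilates $W^\vee$, and also its quotient $Z^\vee$. Thus $\cM$ is closed under duals. For $Z'\in\cM$ we now have
\begin{align*}
\Hom(Z\ot L(\One),Z')&=\Hom(L(\One),{}^\vee Z\ot Z')=\Hom(UZ,UZ'),\\
\Hom(Z',Z\ot R(\One))&=\Hom(Z^\vee\ot Z',R(\One))=\Hom(UZ',UZ).
\end{align*}
This gives the stated isomorphism, together with $Z\ot R(\One)\cong R(UZ)$. Consequently
\[
L(UR(\One))\cong R(\One)\ot L(\One)\cong L(\One)\ot R(\One)\cong R(UL(\One))\in\cG.
\]
Since $\One$ is a retract of $UR(\One)$, the module $L(\One)$ lies in $\cG$. Every module is a quotient of some $L(\One)\ot N_-$, so $\cG=\cM$.
\end{proof}

The last step is a categorical form of the self-injectivity of finite-dimensional Hopf algebras \cite{LS69}.

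\subsection{Coinvariants}

Here we make no assumption on $\bar\omega$. For $Z\in Z_1(\cC)$, let $Q(Z)$ be the coequalizer of $\rho_Z$ and $\epsilon\ot1$. The functor $Q$ is left adjoint to $N\mapsto N_-$, and $Q(Z\ot N_-)=Q(Z)\ot N$ by \eqref{e-rho}. If $a\in\cA$, then $\sigma_{a,Z}$ is an isomorphism $a_+\ot Z\to Z\ot a_-$ in $Z_1(\cC)$. Hence
\begin{equation}\label{e-Qlin}
Q(a_+\ot Z)=a\ot Q(Z)\quad\text{as quotients of }a\ot Z.
\end{equation}

Put $\Gamma(M)=Q(M_+)$. By naturality of $\rho$, this is the largest transparent quotient of $M$, so $\Gamma$ is left adjoint to the inclusion $\iota:\cA\to\cC$. Being reflective and closed under colimits, $\cA$ is locally presentable. By \eqref{e-Qlin}, $\Gamma\dashv\iota$ is an adjunction in $\Mod_\cA(\Pr)$. For the same reason there is a cocontinuous functor
\[
\Xi:\cM\to\cE,\qquad \Xi(Z)(x)=Q(x_+\ot Z),
\]
where $\Xi(Z)$ is $\cA$-linear as a quotient of $-\ot UZ$.

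\begin{lemma}\label{l-coinv}\leavevmode
\begin{enumerate}
\item If $X$ is dualizable, then $\Phi$ is bijective on $\Hom_\cD(D,X\bt N)$ for all $D$ and $N$.
\item The functor $\Xi\Phi:\cD\to\cE$ is contraction with the pairing $\Gamma T:\cC\bt_\cA\cC\to\cA$. In particular it sends $M\bt N$ to $\Gamma(-\ot M)\ot N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Gamma'=\Gamma\bt_\cA\Id:\cD\to\cC$ is left adjoint to $N\mapsto\One\bt N$. Applying $\Phi$ to the unit gives $\Phi D\to(\Gamma'D)_-$, and hence a transformation $Q\Phi\to\Gamma'$ of cocontinuous functors. On $M\bt N$ it is the identity of $\Gamma(M)\ot N$, so it is invertible. This proves (1) for $X=\One$. The general case follows because $X\bt\One$ is dualizable and $\Phi$ is monoidal. It also shows that $Q(x_+\ot\Phi D)$ and $\Gamma'((x\bt\One)\ot D)$ are the same quotient of $x\ot TD$, which is (2).
\end{proof}

\subsection{Relative dualizability}

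\begin{prop}\label{p-dual}
Suppose $\bar\omega$ is perfect. Then $\Phi:\cD\to\cM$ and $\Xi:\cM\to\cE$ are equivalences, $\Xi L(N)\cong-\ot N$ naturally in $N$, and $T^R$ is cocontinuous. Moreover $\cC$ is dualizable over $\cA$ and over $\cC^e_\cA$.
\end{prop}

\begin{proof}
The unit of $H$ defines an $\cA$-linear transformation $x\to Q(x_+\ot L(\One))$. For dualizable $x$, Proposition \ref{p-gen} identifies it with the canonical map $x\to QL(x)$. That map is invertible, since $QL$ is left adjoint to $N\mapsto U(N_-)=N$. By cocontinuity $\Xi L(\One)\cong\Id$, and so $\Xi L(N)\cong-\ot N$.

By Proposition \ref{p-gen}, $L(\One)$ is the cokernel of a map between direct sums of standard modules. By compactness each summand of the source maps into a finite subsum of the target. Lemma \ref{l-coinv}(1) therefore lifts the map to $\cD$. The cokernel $u\in\cD$ of the lift satisfies $\Phi(u)\cong L(\One)$.

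View $u$ as a morphism $\cA\to\cC\bt_\cA\cC$ in $\Mod_\cA(\Pr)$. By Lemma \ref{l-coinv}(2), we have shown that
\[
(\Gamma T\bt\Id)(\Id\bt u)\cong\Id.
\]
The braiding identifies $\Gamma T$ with its composite with the flip. So the flip $u'$ of $u$ satisfies $(\Id\bt\Gamma T)(u'\bt\Id)\cong\Id$. Computing $(\Id\bt\Gamma T\bt\Id)(u'\bt u)$ in two ways gives $u\cong u'$. Thus $\Gamma T$ and $u$ exhibit $\cC$ as its own dual over $\cA$. In particular the contraction functor $\Xi\Phi$ is an equivalence.

Put $K=(\Xi\Phi)^{-1}\Xi$, so that $K\Phi\cong\Id$ and $\Phi K\Phi\cong\Phi$. By Lemma \ref{l-coinv}(1), the latter isomorphism identifies $\Phi K$ with the identity on the full subcategory of standard modules. This subcategory is dense in $\cM$ and $\Phi K$ is cocontinuous, so $\Phi K\cong\Id$. Hence $\Phi:\cD\to\cM$ and $\Xi$ are equivalences.

Finally, $T^R\cong\Phi^{-1}R$ is cocontinuous because $UR\cong H\ot-$. The action of $\cC^e_\cA$ on $\One\in\cC$ has underlying functor $T$, so Lemma \ref{l-monadic} gives dualizability over $\cC^e_\cA$.
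\end{proof}

\subsection{Relative nondegeneracy}

\begin{lemma}\label{l-loc}
For any base $\cA$, the canonical tensor functor $\HC\to\HC_\cA$ has a fully faithful right adjoint whose essential image is closed under subobjects.
\end{lemma}

\begin{proof}
A cocontinuous functor out of $\HC_\cA$ is a cocontinuous functor $B$ out of $\cC\bt\cC$ together with coherent isomorphisms
\[
B(M\bt(TD\ot N))\cong B((M\ot TD)\bt N),
\]
natural in $M$, $N$ and $D\in\cD$. For $\HC$ the description is the same with $\cC\bt\cC^{\sigma\op}$ in place of $\cD$. By the universal property of $\cD$, isomorphisms indexed by $\cC\bt\cC^{\sigma\op}$ descend to $\cD$ exactly when they commute with the maps induced by $(x\ot a)\bt y\cong x\bt(a\ot y)$. The descent is unique, and it is coherent because coherence can be checked on pure tensors.

It suffices to impose these conditions when $M,N,x,y,a$ run over sets of generators. So $\HC\to\HC_\cA$ is universal among cocontinuous functors which annihilate a certain set $\Sigma$ of morphisms. Such a functor annihilates $f$ exactly when it inverts the projection from the target of $f$ to its cokernel. Therefore $\HC_\cA$ is the reflective localization of $\HC$ onto the objects $W$ with $\Hom(f,W)=0$ for all $f\in\Sigma$. This class is closed under subobjects.
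\end{proof}

\begin{prop}\label{p-nondeg}
For any base $\cA$, the nondegeneracy functor is identified with the structure functor $\cA\to Z_2(\cC)$.
\end{prop}

\begin{proof}
By Lemma \ref{l-loc}, each functor $\HC^{\bt n}\bt\cC\to\HC_\cA^{\bt n}\bt\cC$ is a localization, so precomposition with it is fully faithful. Hence $\End_{\HC_\cA}(\cC)\simeq\End_\HC(\cC)$. An $\HC$-linear endofunctor is given by an object with a half-braiding which agrees with both $\sigma$ and $\sigma^{-1}$. So evaluation at $\One$ identifies $\End_\HC(\cC)$ with $Z_2(\cC)$, as in \cite[Prop.~3.7]{BJSS21}.
\end{proof}

\subsection{Relative factorizability}

\begin{lemma}\label{l-linear}
If $\bar\omega$ is perfect, then \eqref{e-nat} restricts to a bijection
\[
\Hom_\cE(-\ot N,-\ot N')\cong\Hom(H\ot N,N').
\]
\end{lemma}

\begin{proof}
The left $\cC$-module $\cD$ is induced from the $\cA$-module $\cC$. So $\cA$-linear transformations $\alpha:-\ot N\to-\ot N'$ correspond to $\cC$-linear transformations $\tilde\alpha:T(-)\ot N\to T(-)\ot N'$, with $\tilde\alpha_{M\bt x}=1_M\ot\alpha_x$.

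Since $T^R$ is cocontinuous, $T\dashv T^R$ is an adjunction of left $\cC$-module functors, as in Lemma \ref{l-monadic}. Taking mates, the $\tilde\alpha$ correspond to $\cC$-linear transformations $TT^R(-)\ot N\to-\ot N'$. Evaluating at $\One$, these correspond to morphisms $TT^R(\One)\ot N\to N'$.

The map $\bar\varpi_\One$ identifies $H$ with $TT^R(\One)=UR(\One)$. Under this identification $X^\vee\ot X\to H$ is the image under $T$ of the morphism $X^\vee\bt X\to T^R(\One)$ adjoint to $\ev_X$. By naturality of $\tilde\alpha$, the morphism attached to $\alpha$ has components $(\ev_X\ot1)(1\ot\alpha_X)$, as required.
\end{proof}

\begin{prop}\label{p-fact}
If $\bar\omega$ is perfect, then $\Phi:\cD\to Z_\cA(\cC)$ is an equivalence.
\end{prop}

\begin{proof}
By Proposition \ref{p-dual} it remains to show that $Z_\cA(\cC)\subset\cM$. For $Z\in Z_\cA(\cC)$ and $a\in\cA$, equation \eqref{e-mu} gives $\mu^Z_{a\ot x}=1_a\ot\mu^Z_x$. So $\mu^Z$ is $\cA$-linear, and $\rho_Z$ factors through $H\ot Z$ by Lemma \ref{l-linear}.
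\end{proof}

\subsection{Relative cofactorizability}

For any base, define $j:\cC\to\HC_\cA$ by $j(N)=\One\bt N$. Put $r=\Psi j$, so that $r(N)=-\ot N$. Since $M\bt N\cong j(M\ot N)$, the image of $j$ generates $\HC_\cA$ under colimits.

\begin{lemma}\label{l-j}
Let $\cA$ be any base for which $T^R$ is cocontinuous. Put $A=\Phi T^R(\One)$, and let $e:UA\to\One$ be the counit. Then $j^R$ is cocontinuous and conservative, and $j^Rj(N)=UA\ot N$. The functor $\Psi$ sends the counit $jj^Rj(N)\to j(N)$ to the transformation
\[
\big((e\ot1)c^A_x\big)\ot1_N:x\ot UA\ot N\to x\ot N.
\]
\end{lemma}

\begin{proof}
As in Lemma \ref{l-monadic}, $T\dashv T^R$ is an adjunction of right $\cD$-modules in $\Pr$. Applying $-\bt_\cD\cC^{\ot\op}$ turns it into $j\dashv j^R$. This gives the cocontinuity of $j^R$ and the formula for $j^Rj$. The counit is the balancing $\One\bt(UA\ot N)\to UA\bt N$ followed by $e\bt1$, so its image is given by the description of $\Psi$ in \S\ref{ss-morita}. Finally, $j^R$ is conservative because the image of $j$ generates.
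\end{proof}

\begin{prop}\label{p-cofact}
If $\bar\omega$ is perfect, then $\Psi$ is an equivalence and $\cC$ is dualizable over $\HC_\cA$.
\end{prop}

\begin{proof}
Lemma \ref{l-j} applies with $A=R(\One)$, which is the quotient of $\widetilde\cF$ with underlying object $H$. By \eqref{e-goal}, $\Psi$ sends the counit at $j(N)$ to $\rho'\ot1_N$. So $\Psi$ sends
\[
f\in\Hom(W,H\ot N)=\Hom(j(W),j(N))
\]
to the transformation $(\rho'_x\ot1)(1_x\ot f)$. By \eqref{e-omega}, this corresponds under Lemma \ref{l-linear} to $(\bar\omega\ot1)(1\ot f)$. Thus $\Psi$ acts on these morphism spaces by the bijection \eqref{e-perfect}.

Equivalently, the canonical transformation $j^R\to r^R\Psi$ is invertible on the image of $j$. By Proposition \ref{p-dual} we have $r\cong\Xi L$, so $r^R$ is cocontinuous and the image of $r$ generates $\cE$ under colimits. Hence $j^R\to r^R\Psi$ is invertible everywhere. So $\Psi$ is bijective on morphisms out of each $j(W)$, and is therefore fully faithful. Its essential image is closed under colimits and contains the image of $r$, so $\Psi$ is an equivalence.

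It remains to show that $\cC=\Fun_\cA(\cA,\cC)$ is dualizable over $\cE$. The module functor $\cE\to\cC$ given by precomposition with $\iota$ is essentially surjective, since $\Gamma\iota\cong\Id$. Its right adjoint is precomposition with $\Gamma$, which is a cocontinuous strong module functor. Lemma \ref{l-monadic} applies.
\end{proof}

\subsection{Necessity of the criterion}

For the converse we do not know in advance that $T^R$ is cocontinuous. We therefore work inside the absolute category $\HC$.

\begin{lemma}\label{l-abs}
For the base $\Mod_k$ we have $T^R(N)=\int^{Y\in\cC^d}(N\ot Y^\vee)\bt Y$. In particular $T^R$ is cocontinuous and $\Phi T^R(\One)=\widetilde\cF$.
\end{lemma}

\begin{proof}
The category $\cC$ is a reflective localization of linear presheaves on $\cC^d$. Hence $\cC\bt\cC$ is a reflective localization of linear presheaves on $\cC^d\ot\cC^d$. It follows that
\[
T^R(N)=\int^{X,Y}\Hom(X\ot Y,N)\ot(X\bt Y)=\int^{X,Y}\Hom(X,N\ot Y^\vee)\ot(X\bt Y).
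\]
Computing the coend over $X$ by density gives the formula.
\end{proof}

\begin{prop}\label{p-converse}
If $\cC$ is dualizable over $\cA=Z_2(\cC)$ and $\Psi$ is an equivalence, then $\bar\omega$ is perfect.
\end{prop}

\begin{proof}
Write $j_0:\cC\to\HC$ for the absolute version of $j$. By Lemmas \ref{l-j} and \ref{l-abs}, $\HC$ is monadic over $\cC$ with cocontinuous monad $\cF\ot-$. So $\HC$ is abelian, and $j_0^R$ is exact and cocontinuous. Using $\Psi$ and Lemma \ref{l-loc}, we regard $\cE$ as a reflective subcategory of $\HC$ closed under subobjects. Then $r^R$ is the restriction of $j_0^R$, and all reflection maps are epimorphisms in $\HC$.

\emph{Step 1: the identity functor.} The reflection of $j_0(\One)$ is $r(\One)=\Id$. Applying $j_0^R$ gives an epimorphism $\cF\to r^R(\Id)$. By Lemma \ref{l-j} and \eqref{e-goal} it is adjoint to $\rho':-\ot\cF\to\Id$, so its kernel is $J$ by \eqref{e-rad}. Hence $r^R(\Id)=H$, with counit $\rho'$.

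For $K\in\cE$, define $\mathrm{act}_K:H\ot r^R(K)\to r^R(K)$ as the adjoint of
\[
x\ot H\ot r^R(K)\xrightarrow{\rho'_x\ot1}x\ot r^R(K)\to K(x),
\]
where the second map is the counit. This is natural in $K$. Since $\rho'$ is a right action, $\mathrm{act}_\Id$ is the multiplication of $H$.

\emph{Step 2: a generating family.} For compact dualizable $X$ and $Y$, put $P_X=\Gamma(-\ot X):\cC\to\cA$ and $K_{X,Y}=P_X(-)\ot Y$. The objects $r(X)$ generate $\cE$ under colimits. Postcomposition with $\Gamma$ is a cocontinuous, essentially surjective functor $\cE\to\Fun_\cA(\cC,\cA)$, so the $P_X$ generate its target. Dualizability gives $\cE\simeq\Fun_\cA(\cC,\cA)\bt_\cA\cC$. Therefore the $K_{X,Y}$ generate $\cE$ under colimits.

The functor $P_X$ has the $\cA$-linear right adjoint $a\mapsto a\ot X^\vee$. Taking mates and evaluating at $\One\in\cA$ gives
\[
\Hom_\cE(-\ot N,K_{X,Y})=\Hom(X^\vee\ot N,Y)=\Hom(N,X\ot Y).
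\]
So $r^R(K_{X,Y})=X\ot Y$, and the counit is the projection $x\ot X\ot Y\to\Gamma(x\ot X)\ot Y$. Lemma \ref{l-balanced}, applied to $x\ot X\to\Gamma(x\ot X)$, gives $\mathrm{act}_{K_{X,Y}}=\rho_X\ot1$. Thus $r^R(K_{X,Y})$ is the standard module $X_+\ot Y_-$.

\emph{Step 3: conclusion.} Let $I\subset\Id$ be the sum, taken in $\HC$, of the images of all morphisms $K_{X,Y}\to\Id$. Then $I\in\cE$, and each $\Hom(K_{X,Y},-)$ inverts the inclusion. By Step 2 we get $I=\Id$. Applying $j_0^R$ shows that the regular module $L(\One)$ is a quotient of a direct sum of standard modules. The same then holds for every $L(\One)\ot N_-$, and so for every $H$-module. Proposition \ref{p-gen} finishes the proof.
\end{proof}

\subsection{Locally finite categories}

For dualizable $X$ and $Y$, let $S_{X,Y}:X^\vee\ot X\to Y\ot Y^\vee$ be the morphism corresponding to $\rho_Y(i_X\ot1)$. It is built from braidings and duality maps, so braided tensor functors preserve it.

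\begin{thm}\label{t-lf}
For a locally finite braided tensor category $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ is invertible in $\Alg_2(\Mod_{Z_2(\cC)}(\Pr))$.
\item $H$ has finite length.
\item The images of the morphisms $S_{X,Y}$ have bounded length.
\item There is a compact $Y$ such that each compact object is a subquotient of $a\ot Y$ for some $a\in Z_2(\cC)$.
\item Condition (4) holds with ``quotient'' in place of ``subquotient''.
\end{enumerate}
\end{thm}

\begin{proof}
In $\cC$ the compact objects, the dualizable objects and the objects of finite length coincide. Let $J_Y$ be the kernel of the map $\cF\to Y\ot Y^\vee$ given by $\rho_Y$. Then $J=\bigcap_YJ_Y$ and $J_{Y\oplus Y'}=J_Y\cap J_{Y'}$.

(2)$\Rightarrow$(1). The object $H$ is dualizable, and $\bar\varpi_\One$ embeds it in its dual, which has the same length. So $\bar\omega$ is perfect and Theorem \ref{t-main} applies.

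(1)$\Rightarrow$(5). By Theorem \ref{t-main} the pairing is perfect, so $H$ has finite length. By Proposition \ref{p-gen}, $L(\One)$ is a quotient of a finite sum of standard modules, and hence of a single one, $X_+\ot Y_-$. Applying $\Xi$ gives an epimorphism $\Gamma(x\ot X)\ot Y\to x$ for every $x$.

(5)$\Rightarrow$(4) is clear.

(4)$\Rightarrow$(2). By \eqref{e-rho}, $J_Y$ annihilates every $Y\ot a$ with $a$ transparent, and hence all subquotients of these objects. So $J=J_Y$, and $H$ embeds in $Y\ot Y^\vee$.

(2)$\Leftrightarrow$(3). The object $H$ is the directed union of the images $H_X$ of the $X^\vee\ot X$. The image of $S_{X,Y}$ is a quotient of $H_X$. As $H_X$ has finite length, the two coincide for suitable $Y$. So the length of $H$ is the supremum of the lengths in (3).
\end{proof}

\begin{cor}\label{c-functor}
Let $\cC\to\cB$ be an exact faithful braided tensor functor between locally finite categories. If $\cB$ is invertible over $Z_2(\cB)$, for instance if $\cB$ is finite, then $\cC$ is invertible over $Z_2(\cC)$.
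\end{cor}

\begin{proof}
The functor preserves images and does not decrease lengths, so (3) passes from $\cB$ to $\cC$. A finite category satisfies (4) with $Y$ a projective generator.
\end{proof}

\begin{rmk}\label{r-earlier}
For finite $\cC$ we recover the invertibility theorems of \cite{BJSS21,Dec25}. Under the hypotheses of \cite{Kin24}, the good fibre functor forces compact objects to have finite length and to be flat, hence dualizable. So $\cC$ is locally finite, and Corollary \ref{c-functor} applies to $\cC\to\cC\bt_\cA\mathrm{Vect}$.
\end{rmk}

\begin{eg}
Condition (5) is not sufficient for general cp-rigid categories. Let $k=\mathbb Z[\zeta]$ with $\zeta$ of order $3$, and let $\cC$ consist of $\mathbb Z/3$-graded $k$-modules, with braiding $\zeta^{st}$ times the flip in bidegree $(s,t)$. This category has a compact projective generator. Its coend is $k^3$ in degree $0$, with Gram matrix $(\zeta^{-2st})$. The determinant is nonzero and is not a unit. So $H=\cF$, the pairing is not perfect, and $\cC$ is not invertible over any base.
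\end{eg}

\section{Invertible objects from quantum groups}\label{s-qg}

\subsection{The category \texorpdfstring{$\Rep_q(G)$}{Rep q(G)}}

Let $k$ be an integral domain, $q\in k^\times$, and $G$ a split reductive group with character lattice $\Lambda$. Normalize the form on the root lattice so that short roots have square length $2$, and put $q_\beta=q^{(\beta,\beta)/2}$. Let $\dot U_k$ be the integral form of Lusztig's modified quantum group, specialized at $q$, and let $\Rep_q(G)$ be its category of integrable modules \cite[Ch.~31]{Lus93}. Fix a symmetric bicharacter $\chi:\Lambda\times\Lambda\to k^\times$ with $\chi(\beta,\lambda)=q_\beta^{\langle\beta^\vee,\lambda\rangle}$ for all roots $\beta$. We use the following facts.

\begin{enumerate}
\item[(Q1)] The tensor products $V_{\lambda,\lambda'}$ of a lowest weight and a highest weight Weyl module generate $\Rep_q(G)$. They are free of finite rank over $k$, and their formation commutes with base change. For every field $\kappa$ over $k$, the algebra $\dot U_\kappa$ acts faithfully on $\bigoplus V_{\lambda,\lambda'}\ot\kappa$ \cite[\S\S25.2, 31.2]{Lus93}.
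\item[(Q2)] For a tuple $m=(m_\beta)_{\beta>0}$ of nonnegative integers, let $E_m$ and $F_m$ be the PBW monomials in divided powers, of weights $\pm|m|$ where $|m|=\sum m_\beta\beta$. Both $\{F_m1_\lambda E_n\}$ and $\{E_m1_\lambda F_n\}$ are bases of $\dot U_k$ \cite[\S\S23.2, 41.1]{Lus93}.
\item[(Q3)] There is a braiding $\Theta\circ\chi^{-1}\circ\mathrm{flip}$, where $\chi^{-1}$ acts by scalars on pairs of weight spaces and $\Theta=\sum_mc_mF_m\ot E_m$. The coefficient $c_m$ is a unit multiple of $\prod_{\beta>0}\prod_{s=1}^{m_\beta}(1-q_\beta^{2s})$ \cite[Ch.~32]{Lus93}, \cite[\S8.30]{Jan96}.
\end{enumerate}

The unit object is compact, because only finitely many divided powers of the Chevalley generators act nontrivially on a given vector. Modules which are finitely generated and projective over $k$ are dualizable, and hence compact. So $\Rep_q(G)$ is rigidly generated by (Q1).

The forgetful functor to $\Mod_k$ is exact, faithful, cocontinuous and monoidal. The left radical of the $k$-bilinear form $\omega$ is the intersection of the kernels of the morphisms $\cF\to Y\ot Y^\vee$, so it equals $J$. The same holds on the right. Moreover $\bar\omega$ is perfect exactly when it is perfect as a pairing of $k$-modules.

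\subsection{The invertible parameters}

Recall that $C_\chi\subset k^\times$ is generated by the values of $\chi^2$ and the elements $\chi(\beta,\beta)=q_\beta^2$. Let $\Lambda_0\subset\Lambda$ be the radical of $\chi^2$, and let $l_\beta$ be the order of $q_\beta^2$.

\begin{thm}\label{t-qg}
The category $\Rep_q(G)$ is invertible over its M\"uger centre if and only if $C_\chi$ is finite and its order is a unit in $k$. Whenever $C_\chi$ is finite, $H$ is free over $k$ of rank $[\Lambda:\Lambda_0]\prod_{\beta>0}l_\beta^2$.
\end{thm}

The proof adapts the usual calculation of factorizability for small quantum groups; compare \cite{Lyu95b}. For simply connected $G$ at the even roots of unity considered in \cite{Neg23}, this rank is the dimension of Negron's factorizable small quantum group.

\begin{proof}
By Theorem \ref{t-main} we must decide when $\bar\omega$ is perfect.

Suppose first that $C_\chi$ is infinite. Since dominant weights generate $\Lambda$, there are dominant $\lambda,\mu$ for which $z=\chi(\lambda,\mu)^{-2}$ has infinite order. The double braiding multiplies the tensor product of the highest weight vectors in the Weyl modules of weights $s\lambda$ and $t\mu$ by $z^{st}$. So every Vandermonde matrix $(z^{st})_{0\le s,t<n}$ occurs as a matrix of values of $\omega$. These matrices have nonzero determinant. Hence $H$ is not finitely generated, and $\bar\omega$ is not perfect.

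Now suppose that $C_\chi$ is finite. Then $\Delta=\Lambda/\Lambda_0$ is finite, and $c_m\ne0$ exactly when $m_\beta<l_\beta$ for all $\beta$. By (Q3), the double braiding is
\[
\Theta\chi^{-1}\Theta_{21}\chi^{-1}
=\sum_{m,n,\lambda,\mu}c_mc_n\,\chi(\lambda,\mu)^{-1}\chi(\lambda-|n|,\mu+|n|)^{-1}\,F_m1_\lambda E_n\ot E_m1_\mu F_n.
\]
Let $I$ be the finite set of triples $(m,n,\delta)$ with $c_mc_n\neq0$ and $\delta\in\Delta$. Define natural operators on integrable modules by
\[
A_{m,n,\delta}=\sum_{\lambda\in\delta}\chi(\lambda,|n|)^{-1}F_m1_\lambda E_n,\qquad
B_{m,n,\delta}=\sum_{\mu\in\delta}\chi(|n|,\mu)\,E_m1_\mu F_n.
\]
Then the double braiding is $\sum_{i,i'\in I}\Omega_{ii'}A_i\ot B_{i'}$. The matrix $\Omega$ is block diagonal, and its $(m,n)$ block is
\[
c_mc_n\,\chi(|n|,|n|)\,P,\qquad P=\big(\chi(\lambda,\mu)^{-2}\big)_{\lambda,\mu\in\Delta}.
\]
Evaluating matrix coefficients on the $A_i$ and the $B_i$ defines $k$-linear maps $a,b:\cF\to k^I$. Explicitly, on $X^\vee\ot X$ we put $a(\xi\ot x)_i=\langle\xi,A_ix\rangle$ and $b(\xi\ot x)_i=\langle B_i\xi,x\rangle$. By the definition of $\omega$,
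\begin{equation}\label{e-gram}
\omega(f\ot f')=a(f)^{\mathsf T}\,\Omega\,b(f').
\end{equation}

We claim that $a$ and $b$ are surjective. If $a$ is not, its cokernel surjects onto $\kappa=k/\mathfrak m$ for some maximal ideal $\mathfrak m$. Then a nontrivial combination $\sum t_iA_i$ with $t_i\in\kappa$ annihilates every $V_{\lambda,\lambda'}\ot\kappa$. Its product with any idempotent $1_\nu$ is an element of $\dot U_\kappa$, which vanishes by (Q1). Letting $\nu$ vary and using (Q2) gives $t_i=0$ for all $i$, a contradiction. The same argument applies to $b$, since each $V_{\lambda,\lambda'}$ has the form $X^\vee$.

Next we examine $\det\Omega$. Orthogonality of characters gives $(\det P)^2=\pm|\Delta|^{|\Delta|}$. We also have $\prod_{s=1}^{l_\beta-1}(1-q_\beta^{2s})=l_\beta$. So each nonzero $c_m$ divides $\prod_\beta l_\beta$, with equality up to a unit for $m=(l_\beta-1)_\beta$. Put $d=|\Delta|\prod_\beta l_\beta$. It follows that each of $\det\Omega$ and $d$ divides a power of the other in $k$.

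The exponent of $\Delta$ is the order of the cyclic group generated by the values of $\chi^2$. Hence the integers $d$ and $|C_\chi|$ have the same prime divisors. The order of a finite subgroup of $k^\times$ is nonzero in $k$. Therefore $\det\Omega\ne0$, and $\det\Omega$ is a unit exactly when $|C_\chi|$ is.

As $k$ is a domain, \eqref{e-gram} now gives $\ker a=J=\ker b$. So $a$ and $b$ are two identifications of $H$ with $k^I$, under which $\bar\omega$ has matrix $\Omega$. The pairing is perfect exactly when $\det\Omega$ is a unit.
\end{proof}

Non-Tannakian M\"uger centres already occur in the simplest case.

\begin{eg}
Let $k=\mathbb C$ and $G=\mathrm{SL}_2$, and let $q$ have odd order $\ell\ge3$. Let $t$ be the square root of $q$ of order $2\ell$, and put $\chi(\lambda,\mu)=t^{\lambda\mu}$ on $\Lambda=\mathbb Z$. The simple module $V$ of highest weight $\ell$ has weights $\pm\ell$, so $\Theta$ acts trivially on any tensor product with $V$. Thus $V$ is transparent, and $\sigma_{V,V}$ is minus the flip. All categorical exterior powers of $V$ are then nonzero, so the M\"uger centre has no symmetric fibre functor to $\mathrm{Vect}$. This infinite category satisfies the hypotheses of neither \cite{Kin24} nor \cite{Dec25}. By Theorem \ref{t-qg} it is invertible over its M\"uger centre, and $\dim H=\ell^3$.
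\end{eg}

\end{document}
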